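# Universality of ac conduction in the random barrier model: a proof with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

Simulations of the random barrier model indicate that its low-temperature ac response does not depend on the barrier distribution. The accepted explanation, based on percolation, is heuristic. We prove this universality in three and all higher dimensions. Let ρ be the density of barriers at the percolation energy, and put b = β/ρ. At equal b, any two distributions give the same reduced conductivity, from zero frequency to far beyond the ac onset, with relative error O(ln²b/b). This rate is optimal up to the logarithm. The same estimate gives time-temperature superposition for spectra displaced by o(β/ln β) decades. The dc conductivity and the onset frequency obey the same Arrhenius law up to powers of temperature. In two dimensions the dc prefactor is found exactly. The existence of a limiting master curve as β → ∞ is not proved, and is listed among the open problems.

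## 1. Introduction

Dyre and Schrøder [1,2] proposed the random barrier model (RBM) as a minimal description of ion conduction in disordered solids. From simulations they drew three conclusions:

1) Spectra at different temperatures superpose.
2) The spectrum does not depend on the barrier distribution.
3) The ac onset frequency has the activation energy of the dc conductivity.

Later work gave an accurate approximate formula for the spectrum [3] and extended the numerical evidence to site-energy disorder [4]. The dc activation energy follows from critical path analysis [5], and scaling arguments predict a power-law prefactor [6]. The rigorous versions of critical path analysis known to us [7] determine the dc conductivity only up to a factor that is negligible in the exponent. We know of no proof of any of the three ac statements.

Here we prove the second and third statements, and a quantitative form of the first. For dimensions 3 to 10 the proof uses the polynomial one-arm bound for critical percolation, which is Theorem 1 of a recent preprint by Feng [8].

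## 2. The random barrier model (RBM)

A particle hops between nearest neighbors of $\mathbb Z^d$, $d\ge2$. It crosses the link $e$ in either direction at rate $\gamma_0e^{-\beta E_e}$. The barriers $E_e\ge0$ are independent, with distribution function $F$. Let $p_c$ be the bond percolation threshold. Our only assumption is that, for some $E_c$ and $\rho>0$,

$$F(E_c+x)=p_c+\rho x+O(x^2)\qquad(x\to0).\tag{1}$$

Any density that is positive and Lipschitz near $E_c$ qualifies.

Write $E_e=Q(U_e)$, where $Q$ is the quantile function and the *labels* $U_e$ are uniform on $[0,1]$. Measure rates and frequencies in units of $\Gamma_c=\gamma_0e^{-\beta E_c}$. The rates become $g_e=g(U_e)$, with the non-increasing *profile* $g=e^{-\beta(Q-E_c)}$. With $b=\beta/\rho$, (1) gives

$$\ln g(p_c+v)=-bv+O(bv^2)\qquad(v\to0).\tag{2}$$

Throughout, $b$ is large. The positive constants $c,C,K$ depend only on $d$ and the distributions considered.

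Fix $D\ge\rho E_c$. Call a non-increasing profile *admissible* if

$$0\le g\le e^{Db},\qquad g(p_c-1/b)\le3,\qquad g(p_c+1/b)\ge1/3 .$$

The RBM profile is admissible. If $g$ is admissible, so are $g\vee\eta$ for $\eta\le1$ and $g\wedge M$ for $M\ge1$. We write $g^M=(g\vee M^{-1})\wedge M$ for the *clipped* profile.

The reduced conductivity is

$$\sigma(s)=\tfrac12s^2\int_0^\infty e^{-st}\,\mathbb E[X_1(t)^2]\,dt,$$

where $X_1$ is the particle's first coordinate. The measured conductivity is a constant times $\beta\Gamma_c\,\sigma(i\omega)$. We write $\sigma(g,s)$ when the profile matters.

We use the standard network description [9]. Put $Lf(x)=\sum_{y\sim x}g_{xy}(f(x)-f(y))$. For a stationary function $f$ on links, put $\langle f\rangle=\sum_{i=1}^d\mathbb Ef(0,e_i)$. Let $\varphi$ be the bounded solution of $(s+L)\varphi=-Lx_1$. It is stationary and has mean zero. The potential $u=x_1+\varphi$ satisfies $Lu=-s\varphi$, and

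$$\sigma(s)=\mathbb E[g\nabla u(0,e_1)]=\langle g|\nabla u|^2\rangle+s\,\mathbb E|\varphi|^2 .\tag{3}$$

For real $s\ge0$,

$$\sigma(s)=\inf_\psi\big\{\langle g|\nabla(x_1+\psi)|^2\rangle+s\,\mathbb E\psi^2\big\},\tag{4}$$

over stationary square-integrable $\psi$. For $s>0$ the minimizer is $\varphi$, and $d\sigma/ds=\mathbb E\varphi^2$. The spectral theorem gives a finite positive measure $\mu$ with

$$\sigma(s)=\sigma(0)+\int\frac{s}{s+z}\,\mu(dz).\tag{5}$$

If $g$ is bounded away from zero, then $\nabla u$ converges in mean square as $s\downarrow0$. The limit is the gradient of a solution of $Lu=0$, and it attains (4) at $s=0$.

## 3. Three gaps in the percolation argument

The heuristic argument says that only barriers near $E_c$ matter, and that every distribution looks flat there. Three things must be added to make this a proof.

1) *The relevant window must be narrow.* By (2), curvature of $F$ changes the rates in a window of width $v$ by factors $e^{O(bv^2)}$. We therefore need $v\ll b^{-1/2}$. We shall obtain $v=O(\ln b/b)$.
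2) *Slow links must carry bounded voltages.* A small rate does not by itself imply small dissipation, and most sites lie off the percolation cluster.
3) *The estimates must be uniform down to zero frequency.* Otherwise they could miss the onset.

The first two points are settled in Sec. 4, and the third in Sec. 5.

Call a link *$p$-open* if $U_e\le p$. Distances are in the maximum norm, and $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$. Let $\mathcal S$ be the cluster of the origin, and put $\pi(n)=\mathbb P_{p_c}(0\leftrightarrow\partial\Lambda_n)$. Besides the FKG and BK inequalities and Russo's formula, we use three known results.

**(P1)** There is $a\in(0,1]$ with $\pi(n)\le Cn^{-a}$. This was known for $d=2$ and $d\ge11$, and is proved for all $d\ge3$ in [8].

**(P2)** For every finite $W$ and $z\in W$, we have $\sum\mathbb P_{p_c}(z\leftrightarrow x\text{ in }W)\ge1$, where the sum runs over links $xy$ with $x\in W$, $y\notin W$ [10].

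**(P3)** If $\tau>0$ and $w=\mathbb E_p[1-e^{-\tau|\mathcal S|}]$, then $\mathbb P_{p(1-w)}(|\mathcal S|\ge n)\le(1-w)^{-1}e^{-\tau n}$ [11, Theorem 2].

## 4. Dc conductivity in the RBM

Let $\Sigma(b)$ be the reduced dc conductivity for barriers uniform on $[0,1]$, at inverse temperature $b$.

**Theorem 1.** *Let $d\ge2$ and assume (1). Then*

$$\sigma(0)=\Sigma(b)\,[1+O(\ln^2b/b)],\qquad b^{-K}\le\Sigma(b)\le b^K .$$

*For $d=2$, $\Sigma(b)=1$. In general the error cannot be replaced by $o(1/b)$.*

### 4.1 Percolation within 1/b of the threshold

Put $p_0=p_c-1/b$, $p_1=p_c+1/(2b)$ and $p_2=p_c+1/b$. Given $n$, put $r=n^{d+2}$. Let $A$ be the set of sites joined by a $p_1$-open path to distance $8n$.

The *invasion* from $x$ starts with $\{x\}$ and repeatedly adds the link of smallest label that leaves the invaded set, together with its outer endpoint.

**Lemma 1.** *There are $K,\alpha>0$ such that, for $n\ge b^K$, the following hold together with probability at least $1-\exp(-n^\alpha)$.*

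*(i) The $p_0$-cluster of the origin has at most $n$ sites.*

*(ii) $\Lambda_n$ meets $A$, and any two sites of $A\cap\Lambda_{2n}$ are joined by a $p_2$-open path in $\Lambda_{4n}$.*

*(iii) The invasion from the origin reaches $A$ without leaving $\Lambda_r$.*

The earlier general bound on this length scale is $\exp(Cb^2)$ [12], which is too large for our purpose. Our proof combines (P1) with the differential inequality of [10], the sprinkling scheme of Benjamini and Tassion [13], Cerf's connection estimate [14], and an invasion argument of Chayes, Chayes and Newman [15].

*Proof of (i).* In (P3) at $p=p_c$ we have $w\le\pi(j)+\tau|\Lambda_j|$ for every $j$. Take $j=\lceil Cb^{1/a}\rceil$ and $\tau=1/(2b|\Lambda_j|)$, so that $w\le1/b$. Then (i) fails with probability at most $2e^{-\tau n}$, and $1/\tau$ is polynomial in $b$.

*Two connection bounds.* By (P2) and symmetry, each face of $\Lambda_k$ contains a site $v$ with

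$$\mathbb P_{p_c}(0\leftrightarrow v\text{ in }\Lambda_k)\ge ck^{1-d}.\tag{6}$$

By reflection in that face and FKG, $0$ is joined to $2ke_i$ within the two boxes with probability at least $ck^{-2(d-1)}$. Changing one coordinate at a time, with single links to correct parity, gives

$$\mathbb P_{p_c}(x\leftrightarrow y\text{ in }\Lambda_{2m})\ge cm^{-2d(d-1)}\qquad(x,y\in\Lambda_m).\tag{7}$$

*Proof of (ii), first step: boxes meet an infinite cluster.* Let $m$ be large and $j=\lfloor\sqrt m\rfloor$. Choose a set $Z\subset\Lambda_m$ of $k=\lfloor cm^{a/2}\rfloor$ sites at mutual distances at least $2j$. Take $c$ so small that $k\pi(j)\le1/2$.

Fix a finite $W\supset Z$ and $x\in W$, and consider $p_c$-open paths in $W$. If two sites $z,z'\in Z$ are both joined to $x$, some site has link-disjoint paths to $z$, $z'$ and $x$. That site is at distance at least $j$ from $z$ or from $z'$. Hence, by BK,

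$$\mathbb P(z\leftrightarrow x,\ z'\leftrightarrow x)\le\pi(j)\,[\mathbb P(z\leftrightarrow x)+\mathbb P(z'\leftrightarrow x)].$$

Inclusion-exclusion gives $\mathbb P(Z\leftrightarrow x)\ge\frac12\sum_z\mathbb P(z\leftrightarrow x)$. By (P2) and monotonicity, the sum of $\mathbb P_p(Z\leftrightarrow x\text{ in }W)$ over the links $xy$ leaving $W$ is at least $k/2$ for all $p\ge p_c$.

Let $f(p)=\mathbb P_p(Z\not\leftrightarrow\partial\Lambda_N)$. Condition on the set $W$ of sites of $\Lambda_N$ not joined to $\partial\Lambda_N$. This leaves the links inside $W$ unbiased. If $Z\subset W$, a link $xy$ leaving $W$ is pivotal whenever $Z\leftrightarrow x$ in $W$. Russo's formula therefore gives $-f'\ge kf/2$ for $p\ge p_c$. Integrating and letting $N\to\infty$,

$$\mathbb P_{p_1}(\Lambda_m\not\leftrightarrow\infty)\le\exp(-cm^{a/2}/b).\tag{8}$$

*Proof of (ii), second step: the clusters merge.* Take $m=\lfloor n^{1/(4d^2)}\rfloor$. Let $\mathcal C$ be the set of sites of $\Lambda_{4n}$ that are $p_1$-connected to $\partial\Lambda_{4n}$. It contains $A\cap\Lambda_{2n}$. By (8), except with probability $Cn^d\exp(-cm^{a/2}/b)$, the box $\Lambda_n$ meets $A$ and every site of $\Lambda_{3n}$ is within distance $m$ of $\mathcal C$.

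Condition on a set $\mathcal C$ with the latter property, and on the $p_1$-states of the links of $\Lambda_{4n}$ touching it. The labels remain independent. Links touching $\mathcal C$ are $p_2$-open with probability at least $1/(2b)$, and the other links of $\Lambda_{4n}$ with probability $p_2$.

Put $J=\lceil\log_2|\Lambda_{4n}|\rceil$ and $V_i=\Lambda_{3n-i\lfloor n/J\rfloor}$ for $0\le i\le J$. At stage $i<J$, reveal which links inside $V_i\setminus V_{i+1}$ are $p_2$-open. Before stage $i$, put two sites of $\mathcal C$ in the same *class* if they are joined by links already known to be open. Let $N_i$ count the classes that meet $V_i$.

Suppose at least two classes meet $V_{i+1}$, and let $T$ be one of them. Both $T$ and $\mathcal C\setminus T$ meet every sphere $\partial\Lambda_j$ in the annulus. Each such sphere is connected and lies within distance $m$ of $\mathcal C$. It therefore contains a site within distance $m+1$ of both $T$ and $\mathcal C\setminus T$. Using well-spaced spheres, we obtain at least $cn/(mJ)$ disjoint boxes of radius $2(m+1)$ in the annulus, centered at such sites.

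In one such box, keep the $p_2$-states of the links not touching $\mathcal C$, and give the other links independent auxiliary $p_2$-states. By (7), with probability at least $cm^{-2d(d-1)}$ this configuration joins $T$ to $\mathcal C\setminus T$. It then contains a path between them with no interior site in $\mathcal C$. Choose one such path as a function of the configuration. Only its first and last links touch $\mathcal C$, and these are truly $p_2$-open with probability at least $(2b)^{-2}$.

The boxes are independent, and $m^{2d(d-1)+1}\le\sqrt n$. So $T$ fails to merge with another class meeting $V_i$ with probability at most $\exp(-c\sqrt n/(b^2J))$.

Take a union bound over classes and stages. If no failure occurs, then $N_{i+1}\le\max(1,N_i/2)$ for every $i$, so $N_J\le1$. Since $V_J\supset\Lambda_{2n}$, this gives (ii).

*Proof of (iii).* Let $v_i$ be the first invaded site on $\partial\Lambda_{20ni}$. It is determined by the links touching $\Lambda_{20ni-1}$. Place a translate of $\Lambda_{8n}$ outside $\Lambda_{20ni-1}$, with $v_i$ in the position given by (6). With probability at least $cn^{1-d}$, the site $v_i$ is $p_c$-connected inside this box to its center, and then $v_i\in A$.

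The box uses no link involved in determining $v_i$ or in an earlier trial. There are at least $cn^{d+1}$ trials inside $\Lambda_r$, so all of them fail with probability at most $e^{-cn^2}$.

The three failure probabilities sum to at most $\exp(-n^\alpha)$ if $\alpha=a/(16d^2)$ and $K$ is large. ∎

Call $x$ *good* if (i)–(iii) hold with $x$ in place of the origin. This depends only on the labels in $x+\Lambda_{2r}$.

### 4.2 Voltages and currents

Could the rare bad regions carry enormous voltages? The next lemma limits their contribution.

**Lemma 2.** *Let $g$ be admissible with $g\ge\eta$, where $0<\eta\le1$, and put $\kappa=e^{Db}/\eta$. Let $s\ge0$, and let the event $B$ depend only on the labels of a finite link set $S\ni e$. Then*

$$\mathbb E\big[\mathbf 1_B(1+g_e^2)|\nabla u(e)|^2\big]\le8\kappa^4|S|\,\mathbb P(B)\,\sigma(s).$$

*Proof.* Let $s>0$. Resample the labels in $S$, and mark the new quantities with primes. The bounded function $v=u-u'$ solves $(s+L)v=(L'-L)u'$. The right side has finite support, so $v\in\ell^2$. Testing with $v$ gives

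$$\sum g|\nabla v|^2\le\sum_{S}|g'-g|\,|\nabla u'|\,|\nabla v|.\tag{9}$$

Hence $|\nabla u(e)|^2\le4\kappa^2\sum_S|\nabla u'|^2$. The field $u'$ is independent of $B$, and $\mathbb E|\nabla u'|^2\le\sigma/\eta$ on every link by (3). Finally $(1+g_e^2)/\eta\le2\kappa^2$. The case $s=0$ follows by taking the limit. ∎

The main estimate says that voltages and currents are controlled by a power of the *logarithm* of the range of rates.

**Lemma 3.** *There is $K_1$ such that, for $g$ and $\eta$ as in Lemma 2 and $\ell=b+\ln(1/\eta)$,*

$$\langle|\nabla u|^2\rangle\le\ell^{K_1}\sigma(0)\qquad(s=0),\tag{10}$$

$$\langle|g\nabla u|^2\rangle\le\ell^{K_1}(1+s)\,\sigma(s)\qquad(s\ge0).\tag{11}$$

*Proof.* Take $n=\lceil\ell^K\rceil$, with $K$ so large that Lemma 1 applies and $n^\alpha\ge\ell^2$. Put $R=r^{2d+2}$. Let $B$ be the event that some site of $\Lambda_R$ is not good, and let $S$ be the set of links of $\Lambda_{2R}$. Since $\kappa\le e^{C\ell}$, Lemma 2 shows that $B$ contributes at most $d\sigma$ to either left side.

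Fix a link $e$ at the origin and assume that $B$ does not occur. Put

$$\mathcal E=\sum_Sg|\nabla u|^2+s\sum_{\Lambda_{2R}}\varphi^2,$$

omitting the last term at $s=0$. By (3), $\mathbb E\mathcal E\le CR^d\sigma$. Since $R$ is polynomial in $\ell$, it suffices to bound the two quantities on $e$ by $CR^d(1+s)\mathcal E$.

*Currents.* If $U_e>p_0$, then $g_e\le3$ and $|g\nabla u(e)|^2\le3\mathcal E$.

Otherwise $e$ lies in the $p_0$-cluster $\mathcal S$ of the origin, which has at most $n$ sites. We may assume $e=xy$ with $u(x)>u(y)$. Sum $Lu=-s\varphi$ over the set $\{z\in\mathcal S:u(z)\ge u(x)\}$. All links from this set to the rest of $\mathcal S$ carry outward current, and $e$ is one of them. Therefore

$$|g\nabla u(e)|\le\sum_{f\text{ leaving }\mathcal S}|g\nabla u(f)|+s\sum_{\mathcal S}|\varphi| .$$

Links leaving $\mathcal S$ have $g\le3$. Cauchy–Schwarz gives $|g\nabla u(e)|^2\le Cn(1+s)\mathcal E$, which proves (11).

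*Voltages.* Now $s=0$. By (ii), applied along chains of neighboring sites, $A\cap\Lambda_R$ is connected in $\Lambda_{2R}$ by links with $g\ge1/3$. Cauchy–Schwarz along paths gives

$$\operatorname{osc}_{A\cap\Lambda_R}u\le C(R^d\mathcal E)^{1/2},\qquad\operatorname{osc}_{\Lambda_R}u\le C(R^d\mathcal E/\eta)^{1/2}.$$

Let $h(x)$ be the probability that the particle started at $x$ reaches $\partial\Lambda_R$ before $A$, with $h=0$ on $A$. Since $u$ is harmonic, $u(x)$ is the mean of $u$ at the first visit to $A\cup\partial\Lambda_R$. So for any $x_0\in A\cap\Lambda_R$,

$$|u(x)-u(x_0)|\le\operatorname{osc}_{A\cap\Lambda_R}u+h(x)\operatorname{osc}_{\Lambda_R}u .$$

It remains to show that $h^2\le\eta$ on $\Lambda_1$. We use a hole-filling argument adapted to the invasion.

For $x\in\Lambda_R\setminus A$, run the invasion until it reaches $A$, and let $t(x)$ be the largest label used. Let the *pond* $P(x)$ be the invaded set just before that link is added. Then:

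- every link leaving $P(x)$ has rate at most $g(t(x))$;
- every site of $P(x)$ is joined to $A$, inside $x+\Lambda_r$, by links of rate at least $g(t(x))$.

For $x\in A$ put $P(x)=\{x\}$. In both cases, whenever a link $yz$ leaves $P(x)$ at $y$ and $x+\Lambda_{r+1}\subset\Lambda_R$, Cauchy–Schwarz gives

$$g_{yz}h(y)^2\le|\Lambda_r|\sum_{x+\Lambda_r}g|\nabla h|^2.\tag{12}$$

Let $W_j$ be the sum of $g|\nabla h|^2$ over the links of $\Lambda_j$. Take $j\ge0$ with $j+4r<R$. Put $k=j+2r+2$ and $\Omega=\bigcup_{x\in\Lambda_k}P(x)$, so that $\Lambda_k\subset\Omega\subset\Lambda_{k+r}$. Since $hLh=0$ on $\Omega$, summation by parts gives

$$W_j\le\sum_{y\in\Omega,\,z\notin\Omega}g_{yz}h(y)\,[h(z)-h(y)]\le\sum_{y\in\Omega,\,z\notin\Omega}g_{yz}\big[h(y)^2+|\nabla h(yz)|^2\big].$$

Each link in this sum leaves a pond $P(x)$ with $k-r\le|x|\le k$. Apply (12) to it. All the links that then occur lie in $\Lambda_{j+4r}$ but not in $\Lambda_j$, and each occurs at most $Cr^d$ times. Thus

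$$W_j\le Cr^{2d}(W_{j+4r}-W_j),\qquad\text{that is,}\qquad W_j\le(1+cr^{-2d})^{-1}W_{j+4r}.$$

Iterate, using $W_R\le CR^de^{Db}$ and $R=r^{2d+2}$. This gives $W_{r+1}\le CR^de^{Db-cr}$. By (iii), each $x\in\Lambda_1$ is joined to $A$ inside $\Lambda_{r+1}$, so $h(x)^2\le|\Lambda_r|W_{r+1}/\eta$. This is at most $\eta$, because $r\ge\ell^2$. Hence $|\nabla u(e)|^2\le CR^d\mathcal E$, which proves (10). ∎

### 4.3 Removing the tails of the distribution

**Lemma 4.** *Let $g$ be admissible, $0<\eta\le1\le M$, $s\ge0$ and $\ell=b+\ln(1/\eta)$. Then*

$$\sigma(g\vee\eta,0)\le\exp(C\eta\ell^{K_1})\,\sigma(g,0),\tag{13}$$

$$\sigma(g\vee\eta,s)\le\exp\big(2\ell^{K_1}(1+s)/M\big)\,\sigma((g\vee\eta)\wedge M,s).\tag{14}$$

*Moreover, for some $K_2$,*

$$b^{-K_2}\le\sigma(g,0)\le\sigma(g,s)\le b^{K_2}(1+s).\tag{15}$$

*Proof.* Put $\eta_j=2^{-j}\eta$. Use the minimizer for $g\vee\eta_j$ as a trial field for $g\vee\eta_{j-1}$. By (4) and (10),

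$$\sigma(g\vee\eta_{j-1},0)\le\big[1+\eta_j(\ell+j)^{K_1}\big]\,\sigma(g\vee\eta_j,0).$$

Multiply over $j\ge1$. Since $\sigma(g\vee\eta_j,0)\to\sigma(g,0)$ by (4), this gives (13).

Next raise the ceiling from $M$ to $2M$, using the old minimizer as a trial field. Only links of old rate $M$ change. The energy therefore rises by at most $\langle|\text{current}|^2\rangle/M$. Apply (11) and keep doubling the ceiling. This gives (14).

For the lower bound in (15), take $\eta=b^{-K_1-1}$. Since $\mathbb E\nabla u(0,e_1)=1$, (10) gives $\sigma(g\vee\eta,0)\ge\ell^{-K_1}$. Then apply (13). For the upper bound, apply (11) to $g\vee1$, noting that $\sigma^2\le\langle|g\nabla u|^2\rangle$ by (3). ∎

Now let $g,\tilde g$ be two RBM profiles with $b/2\le\tilde b\le2b$, and let $1\le\ln M\le C\sqrt b$. By (2) and monotonicity, both profiles are clipped to the same value when $|U-p_c|\ge4\ln M/b$. In the remaining window (2) applies directly, so

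$$\sup_U|\ln g^M-\ln\tilde g^M|\le C\,\frac{\ln^2M+|\tilde b-b|\ln M}{b}.\tag{16}$$

*Proof of Theorem 1.* Take $M=b^{K_1+2}$ and $\eta=1/M$. By (13) and (14), clipping changes $\sigma(0)$ by a factor $1+O(1/b)$. By (16), the clipped profile differs from that of the uniform model by a factor $1+O(\ln^2b/b)$. Since (4) at $s=0$ is monotone and homogeneous in $g$, the first formula follows. The bounds on $\Sigma$ are (15).

For $d=2$ we have $p_c=1/2$, so the uniform model's rates have the same law as their reciprocals. The duality $\sigma(g,0)\,\sigma(1/g,0)=1$ [16] gives $\Sigma=1$.

For sharpness, take the uniform model and put $Y_e=\ln g_e$, which is uniformly distributed. Multiply a single rate by $\exp(2)$. By (9), the old dissipation $g|\nabla u|^2$ in that link is at most a constant times the new one. Hence links with $|Y|\le1$ dissipate, on average, at most a constant times as much as links with $1<Y\le3$. So a fixed fraction of $\Sigma$ comes from links with $|Y|>1$.

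The barriers $E=U+(U-p_c)^2/2$ satisfy (1) with $\rho=1$, and their reduced rates are $g\exp(-Y^2/2b)$. The uniform model's minimizer, used in (4), bounds their conductivity by $(1-c/b)\Sigma(b)$. ∎

## 5. Ac conductivity in the RBM

Define the onset frequency $\omega_*$ by $\operatorname{Re}\sigma(i\omega_*)=2\sigma(0)$. The real part increases with $\omega$, by (5).

**Theorem 2.** *Let $d\ge3$. Consider two models satisfying (1), with parameters $b,\tilde b$ and reduced conductivities $\sigma,\tilde\sigma$. For $\omega\ge0$ put*

$$\lambda=\ln[b(1+\omega)],\qquad\varepsilon=\frac{\lambda^2+\lambda|\tilde b-b|}{b}.$$

*(a) Whenever $\varepsilon\le1$,*

$$|\tilde\sigma(i\omega)-\sigma(i\omega)|\le C\varepsilon\,\operatorname{Re}\sigma(i\omega).$$

*(b) For $\omega\le b^{-K}$ we have $|\sigma(i\omega)/\sigma(0)-1|\le1/b$. For $1\le\omega\le\exp(b^{1/3})$ we have*

$$\omega/(Cb)\le\operatorname{Re}\sigma(i\omega)\le b^K\omega .$$

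*(c) The onset frequency satisfies $b^{-K}\le\omega_*\le b^K$.*

For $\tilde b=b$, part (a) is ac universality. Its error tends to zero for all $\omega\le\exp(o(\sqrt b))$, which by (c) extends far beyond the onset. The error is measured against the real part, so the loss is controlled even where the imaginary part dominates.

In Steps 1–3, $g$ is any admissible profile and $0<\gamma\le1/b$.

**Step 1: the dc plateau.** We first treat a clipped profile $g^M$, by the variance method of Gloria and Otto [17].

Resampling one link $e=xy$ changes $\varphi$ by

$$v_e=\pm(g_e'-g_e)\,\nabla u'(e)\,(s+L)^{-1}(\delta_x-\delta_y).$$

All rates are at least $1/M$, so Nash's inequality [18] bounds the return probability by $P_t(x,x)\le C(M/t)^{d/2}$. Since $P_t\le1$ and $d\ge3$, we may replace the exponent by $3/2$. Thus

$$\|(s+L)^{-1}\delta_x\|_2^2=\int_0^\infty te^{-st}P_t(x,x)\,dt\le CM^{3/2}s^{-1/2}.$$

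The Efron–Stein inequality and translation invariance give

$$\mathbb E\varphi^2\le\tfrac12\sum_e\mathbb E\,v_e(0)^2=\tfrac12\sum_{i=1}^d\mathbb E\|v_{(0,e_i)}\|_2^2\le CM^{7/2}s^{-1/2}\langle|\nabla u|^2\rangle .$$

Now use $\langle|\nabla u|^2\rangle\le M\sigma$ and $d\sigma/ds=\mathbb E\varphi^2$. Integrating,

$$\sigma(g^M,s)-\sigma(g^M,0)\le CM^{9/2}s^{1/2}\sigma(g^M,s).$$

Put $K'=K_1+4$, $M=1/\eta=\gamma^{-K'}$ and $s_\gamma=\gamma^{9K'+6}$. For $s\le s_\gamma$, pass from $\sigma(g,s)\le\sigma(g\vee\eta,s)$ to $\sigma(g^M,s)$ by (14). Then pass to $\sigma(g^M,0)\le\sigma(g\vee\eta,0)$ by the last display, and to $\sigma(g,0)$ by (13). Each of these three steps has relative error at most $\gamma^2$. Hence

$$\sigma(g,s)\le(1+4\gamma^2)\,\sigma(g,0)\qquad(0\le s\le s_\gamma).\tag{17}$$

**Step 2: clipping at real $s$.** We claim that, for a large constant $K_3$ and $M=\gamma^{-K_3}$,

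$$|\sigma(g^M,s)/\sigma(g,s)-1|\le\gamma\qquad(0\le s\le1/\gamma).\tag{18}$$

By (14), the ceiling changes $\sigma$ by a relative amount at most $\gamma^2$. It remains to treat the floor $\eta=1/M$.

For $s\le s_\gamma$, apply (17) to $g\vee\eta$, and then (13). This gives $\sigma(g\vee\eta,s)\le(1+6\gamma^2)\,\sigma(g,0)\le(1+6\gamma^2)\,\sigma(g,s)$.

For $s\ge s_\gamma$, the minimizer for $g$ satisfies

$$\langle|\nabla u|^2\rangle\le2+8d\,\mathbb E\varphi^2\le2+8d\,\sigma(g,s)/s .$$

By (4) and (15), the floor raises $\sigma$ by a relative amount at most $\eta(2b^{K_2}+8d/s_\gamma)$. This is at most $\gamma^2$ for large $K_3$, which proves (18).

**Step 3: clipping at $s=i\omega$.** Let $0<3\omega\le1/\gamma$. By (5), $|\sigma(s)|\le C\sigma(|s|)$ for $|\arg s|\le3\pi/4$, and $\sigma(3\omega)\le3\sigma(\omega)$. So the analytic function

$$f(s)=[\sigma(g^M,s)-\sigma(g,s)]/\sigma(g,\omega)$$

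is bounded by an absolute constant on the region $\omega/3\le|s|\le3\omega$, $0\le\arg s\le3\pi/4$. On the real side of this region, $|f|\le3\gamma$ by (18). The two-constants theorem gives $|f(i\omega)|\le C\gamma^\theta$, with an absolute constant $\theta>0$.

By (5) and (15), $\sigma(g,\omega)\le b^{2K_2}(1+\omega)\operatorname{Re}\sigma(g,i\omega)$. Choose $\gamma=e^{-K_4\lambda}$, with $K_4$ large. Then $\ln M=K_3K_4\lambda$, and

$$|\sigma(g^M,i\omega)-\sigma(g,i\omega)|\le b^{-1}\operatorname{Re}\sigma(g,i\omega).\tag{19}$$

For $\omega=0$ this is immediate from (18).

**Step 4: proof of (a).** The condition $\varepsilon\le1$ implies $\lambda\le\sqrt b$ and $b/2\le\tilde b\le2b$. So, with $K_3$ and $K_4$ large enough, (19) holds for both models with the same $M$. By (16), $\Delta=\sup|\ln g^M-\ln\tilde g^M|\le C\varepsilon$.

Let $u,\tilde u$ be the potentials of the two clipped models at $s=i\omega$. Test each equation with the other's $\varphi$, without complex conjugation, and subtract. This gives

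$$\sigma(\tilde g^M,i\omega)-\sigma(g^M,i\omega)=\langle(\tilde g^M-g^M)\nabla\tilde u\,\nabla u\rangle .$$

By (3), the real parts of the two conductivities are $H=\langle g^M|\nabla u|^2\rangle$ and $\tilde H=\langle\tilde g^M|\nabla\tilde u|^2\rangle$. Also $|\tilde g^M-g^M|\le2\sinh(\Delta/2)\,(g^M\tilde g^M)^{1/2}$. Therefore

$$|\sigma(\tilde g^M,i\omega)-\sigma(g^M,i\omega)|\le2\sinh(\Delta/2)\,(H\tilde H)^{1/2}.$$

Taking real parts gives $|\ln(\tilde H/H)|\le\Delta$, so the right side is at most $C\varepsilon H$. Together with (19), this proves (a).

**Step 5: proof of (b) and (c).** By (5),

$$|\sigma(i\omega)-\sigma(0)|\le\sqrt2\,[\sigma(\omega)-\sigma(0)].$$

The first claim of (b) now follows from (17) with $\gamma=1/b$. The upper bound in the second claim follows from (15).

The lower bound is a rigorous form of the pair approximation [19]. Consider the event that $e=(0,e_1)$ has $\omega\le g_e\le2\omega$, while all adjacent links $f$ have $g_f\le3$. By (2), it has probability at least $c/b$. Subtracting the equations $Lu=-i\omega\varphi$ at the two ends of $e$ gives

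$$\omega\le|i\omega+2g_e|\,|\nabla u(e)|+\sum_fg_f|\nabla u(f)| .$$

By Cauchy–Schwarz, the sum of $g|\nabla u|^2$ over $e$ and its adjacent links is at least $\omega/C$ on this event. Taking expectations in (3) gives $\operatorname{Re}\sigma(i\omega)\ge\omega/(Cb)$.

Part (c) follows from (b) and the bound $\sigma(0)\le b^{K_2}$. ∎

## 6. The RBM versus experiment

What do the theorems say about measured spectra?

*Universality.* Plot $T\sigma/\Gamma_c$ against $\omega/\Gamma_c$, with the measured $\sigma$ and $\omega$ and a fixed carrier density. Two distributions compared at equal $\beta/\rho$ then give the same curve, with no fitted shift. Up to any fixed power of $b$ times the onset frequency, the error is $O(\ln^2b/b)$. The parameter $\beta/\rho$ is familiar from approximate treatments [2,6]. What is new is that it determines the whole spectrum in this range, with a controlled error.

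*Time-temperature superposition.* Keep $F$ fixed and change $\beta$ by $\Delta\beta$. The spectrum moves by $E_c\Delta\beta/\ln10$ decades. In the same frequency range, the reduced curve changes by a relative amount

$$O\big((\ln^2\beta+|\Delta\beta|\ln\beta)/\beta\big).$$

Superposition thus becomes exact for any displacement of $o(\beta/\ln\beta)$ decades.

*Onset and nearly constant loss.* The dc conductivity and the onset frequency both equal $e^{-\beta E_c}$ up to powers of $\beta$. This is the common activation energy required by the Barton–Nakajima–Namikawa relation [1]. Above the onset, the real part is proportional to frequency up to powers of $\beta$, over a number of decades of order at least $\beta^{1/3}$.

Our constants are not explicit, so the theorems do not say how low the temperature must be in practice. Simulations indicate that barrier models approach scaling slowly [4].

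## 7. Conclusion and open questions

Ac universality and the common activation energy of onset and dc conduction hold in the RBM for $d\ge3$, under a purely local assumption on the barrier distribution. The reason is that barriers more than $O(k_BT\ln b)$ from $E_c$ can be clipped with negligible effect, at all frequencies up to a power of $b$ times the onset. The following questions remain open.

1) Does the scaled spectrum converge as $\beta\to\infty$? Theorem 2 reduces this to the uniform distribution. If $\sigma(i\Omega(b)x)/\sigma(0)$ converges there for a polynomially bounded scale $\Omega(b)$, it converges to the same limit for every $F$ satisfying (1). We have neither proved that the limit exists nor computed it.
2) Does Theorem 2 hold for $d=2$? The dimension enters only through Step 1.
3) Is the static dielectric strength universal? Theorem 2 does not control the relative error of the imaginary part as $\omega\to0$.
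4) Can the proof be extended to site-energy disorder with self-exclusion [4]?
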